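\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Reduced boundary conditions for hyperbolic relaxation systems
with characteristic boundaries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Yong proved that the Generalized Kreiss condition for a linear
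hyperbolic relaxation system yields a reduced boundary condition which
satisfies the Uniform Kreiss condition for the equilibrium system, even when
the boundary is characteristic for both systems. We give a short,
self-contained proof. An energy inequality extends the Kreiss estimate from
exact to approximate solutions, and the theorem follows from one explicit
test function and a count of dimensions. No expansion of eigenvalues or
invariant subspaces is needed, and the Shizuta--Kawashima-like hypothesis of
the original theorem can be dropped. The same inequality gives the
$O(\epsilon^{1/2})$ error estimate for the boundary-layer expansion.
\end{abstract}

\noindent\textbf{Keywords:} Relaxation limit; Reduced boundary condition;
Characteristic boundary; Kreiss condition; Energy method

\smallskip
\noindent\textbf{AMS subject classification:} 35L50; 35B25

\section{Introduction}

Consider the linear relaxation system
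\begin{equation}\label{system}
\cL U:=U_t+\sum_{j=1}^dA_jU_{x_j}-\frac1\epsilon QU=0,
\qquad BU(0,\hat x,t)=b(\hat x,t),
\end{equation}
for $t>0$ and $x=(x_1,\hat x)\in\Omega=\R^+\times\R^{d-1}$. The unknown is
$U=(u,v)\in\R^{n-r}\times\R^r$, and the source term damps $v$ at a rate of
order $1/\epsilon$. As $\epsilon\to0$, one expects $U$ to approach
$(\bar u,0)$, where $\bar u$ solves the \emph{equilibrium system}
\begin{equation}\label{equilibrium}
\bar u_t+A_{11}\bar u_{x_1}+\sum_{j=2}^dA_{j11}\bar u_{x_j}=0.
\end{equation}
Its coefficients are the upper left blocks of $A_1$ and $A_j$. In general
\eqref{equilibrium} accepts fewer boundary conditions than \eqref{system},
and boundary layers absorb the others. The problem is to identify the
surviving \emph{reduced boundary condition} and to show that it satisfies
the Uniform Kreiss condition (UKC) of \cite{Kr,MO}.

Yong \cite{Y2} introduced the Generalized Kreiss condition (GKC) and solved
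this problem when $A_1$ and $A_{11}$ are invertible. Zhou and Yong then
allowed $A_1$ to be singular \cite{ZY1}, or $A_{11}$ \cite{ZY2}, and finally
both \cite[Theorem 4.3]{ZY}. The last result assumes the
Shizuta--Kawashima-like condition
\begin{equation}\label{SK}
\ker A_1\cap\ker Q=\{0\}.
\end{equation}
Its proof computes the limit of a stable subspace as the stiffness parameter
$\eta$ tends to infinity. A basis adapted to \eqref{SK} and the expansion of
a Schur complement reduce this computation to that of \cite{ZY2}, which rests
on a sequence of matrix transformations and on perturbation theory. Estimates
of Gram determinants then give the UKC. Applications of the theory to
interfaces and networks can be found in \cite{HLZ,KZ}.

The aim of this note is to prove the theorem of \cite{ZY} without computing
that limit. After a Fourier--Laplace transform, the GKC says that
$|A_1V(0)|\le C_K|BV(0)|$ for every decaying solution $V=V(x_1)$. An
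integration by parts extends this inequality to arbitrary $V$, at the cost of
a weighted norm of the residual. We apply it to
\[
V(x_1)=\begin{pmatrix}\phi(x_1)+e^{-\sqrt\eta\,x_1}p\\0\end{pmatrix}
+\Phi(\eta x_1),
\]
where $\phi$ is a decaying mode of \eqref{equilibrium}, $A_{11}p=0$, and
$\Phi$ is a boundary layer. The cost is $O(\eta^{-1/4})$, so the inequality
holds in the limit with the same constant. Projecting out $p$ and $\Phi(0)$
gives the UKC. The number of boundary layers is bounded from below by the
intermediate value theorem. The result is Theorem \ref{main}, which does not
require \eqref{SK}.

Several ingredients are known. The comparison with a dissipative boundary
condition in Lemma \ref{approx} is the device of Gustafsson, Kreiss and
Oliger \cite{GKO}; see also Gu\`es, M\'etivier, Williams and Zumbrun
\cite{GMWZ}. In \cite{ZY2,ZY} it serves for the error estimate, after the
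reduced condition has been derived. Here it is used for the derivation
itself. The scales in the test function are those of the expansions in
\cite{XX,ZY2}. The number of boundary layers was computed in \cite{ZY2} by
congruence transformations, and such counts are classical in kinetic theory
\cite{CGS,BB}. Lemma \ref{kreiss} is the usual argument going back to Hersh
\cite{He}, together with the usual norm form of a Kreiss condition. All of
these facts are proved below in the form in which they are used.

Section \ref{sec2} fixes the setting, and Section \ref{sec3} turns the GKC
into an estimate for approximate solutions. The main theorem is proved in
Section \ref{sec4}. Section \ref{sec5}, which is not needed for it, recovers
the error estimate \cite[Theorem 5.3]{ZY}.

\section{Basic assumptions}\label{sec2}

\subsection{The relaxation system}

As in \cite{ZY}, the matrices $A_j$ are real and symmetric, and
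\[
Q=\diag(0,S),\qquad S=S^T\in\R^{r\times r}\ \text{negative definite}.
\]
This is the normal form of a system satisfying the structural stability
condition of \cite{Y1} with a symmetrizer $A_0$ such that $A_0Q=Q^TA_0$.
Indeed, the substitution $U\mapsto A_0^{1/2}U$ makes all coefficients
symmetric with $Q\le0$, and an orthogonal substitution then splits off
$\ker Q$.

Let $n_+$ and $n_{1+}$ be the numbers of positive eigenvalues of $A_1$ and
$A_{11}$, and put $n_{10}=\dim\ker A_{11}$. Fix a real invertible matrix
$(R_1,R_0)$ and an orthogonal matrix $(P_1,P_0)$ such that the columns of
$R_0$ span $\ker A_1$ and those of $P_0$ span $\ker A_{11}$. We write $z^I$
and $z^{II}$ for the first $n-r$ and the last $r$ components of a vector $z$.
Euclidean vector and operator norms are denoted by $|\cdot|$, and $L^2$ norms
by $\|\cdot\|$. An empty determinant equals $1$.

\subsection{The boundary condition}

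The matrix $B=(B_u,B_v)\in\R^{n_+\times n}$ is assumed to satisfy $BR_0=0$
and the GKC of Definition \ref{defGKC} below. The first assumption means that
$B$ factors through $A_1$, so that
\begin{equation}\label{factor}
|Bz|\le C|A_1z|,\qquad z\in\CC^n.
\end{equation}
Condition \eqref{SK} is assumed only where this is stated.

\section{The Generalized Kreiss condition}\label{sec3}

In this section and the next, $x$ stands for $x_1$. The parameters range over
$\gamma:=\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$. The Fourier--Laplace
transform of $\cL U=0$, with $\eta=1/\epsilon$, is
\begin{equation}\label{ode}
A_1U'=GU,\qquad G=\eta Q-H,\qquad H=\xi I+i\sum_{j=2}^d\omega_jA_j.
\end{equation}
The Hermitian part of $-G$ is the positive definite matrix
$D=\gamma I-\eta Q$.

Put $G_{kl}=R_k^TGR_l$. The block $G_{00}$ is invertible, because its
Hermitian part is negative definite. If we write $U=R_1w+R_0w_0$ and multiply
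\eqref{ode} by $R_0^T$ and $R_1^T$, we get the equivalent system
\begin{equation}\label{reduction}
\begin{gathered}
w_0=-G_{00}^{-1}G_{01}w,\qquad w'=Mw,\\
M=(R_1^TA_1R_1)^{-1}\big(G_{11}-G_{10}G_{00}^{-1}G_{01}\big).
\end{gathered}
\end{equation}
Let the columns of $R_M^S$ be a basis of the stable subspace of $M$, that is,
its spectral subspace for the open left half-plane.

\begin{definition}[GKC, \cite{Y2,ZY}]\label{defGKC}
The matrix $B$ satisfies the GKC if, for some $c_K>0$ and all
$(\xi,\omega,\eta)$,
\[
|\det(BR_1R_M^S)|\ge c_K\sqrt{\det(R_M^{S*}R_M^S)}.
\]
\end{definition}

By \eqref{reduction}, the solutions of \eqref{ode} in $L^2(\R^+)$ decay
exponentially together with their derivatives. We call them \emph{decaying
solutions}, and denote by $\cS=\cS(\xi,\omega,\eta)$ the space of their values
at $x=0$.

\begin{lemma}\label{kreiss}
Both $\cS$ and the stable subspace of $M$ have dimension $n_+$. The GKC holds
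if and only if there is a constant $C_K$ such that, for all
$(\xi,\omega,\eta)$,
\begin{equation}\label{GKC}
|A_1z|\le C_K|Bz|,\qquad z\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
An eigenvalue $i\kappa\in i\R$ of $M$ would give a solution $e^{i\kappa x}z\ne0$
of \eqref{ode}, and then $0=\re z^*(i\kappa A_1-G)z=z^*Dz>0$. The dimension of
the stable subspace is therefore constant on the connected parameter set. At
$(\xi,\omega,\eta)=(1,0,0)$, the matrix $-M$ is $(R_1^TA_1R_1)^{-1}$ times a
positive definite Schur complement. By Sylvester's law of inertia the
dimension is $n_+$.

The map $z=R_1w+R_0w_0\mapsto w$ is an isomorphism of $\cS$ onto the stable
subspace. Moreover $Bz=BR_1w$, and $|A_1z|=|A_1R_1w|$ is comparable to $|w|$.
The GKC does not depend on the choice of the basis $R_M^S$, so take it
orthonormal. The square matrices $BR_1R_M^S$ are then uniformly bounded. Hence
their determinants stay away from zero exactly when their least singular
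values do, and the latter property is \eqref{GKC}.
\end{proof}

\begin{remark}\label{remUKC}
The construction and the lemma apply equally to \eqref{equilibrium}, with no
source term and with $(P_1,P_0)$ in place of $(R_1,R_0)$. Denote the
counterparts of $M$, $R_M^S$ and $\cS$ by $M_1$, $R_1^S$ and
$\cS_1(\xi,\omega)$. Then $\dim\cS_1=n_{1+}$, and $A_{11}$ is injective on
$\cS_1$. For a matrix $\bar B\in\R^{n_{1+}\times(n-r)}$ with $\bar BP_0=0$, the
UKC requires
\begin{equation}\label{UKC}
|\det(\bar BP_1R_1^S)|\ge\bar c_K\sqrt{\det(R_1^{S*}R_1^S)}
\end{equation}
for some $\bar c_K>0$ and all $(\xi,\omega)$. By the lemma, this is equivalent
to $|A_{11}u|\le C|\bar Bu|$ for $u\in\cS_1(\xi,\omega)$, with $C$ independent
of $(\xi,\omega)$.
\end{remark}

We now pass to approximate solutions. Let
$\cH=\{V\in L^2(\R^+;\CC^n):A_1V\in H^1\}$. For $V\in\cH$ the value $V(0)$ is
defined modulo $\ker A_1$, which suffices for every expression below. We
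measure the residual $F=A_1V'-GV$ by the seminorm $\rho(V)=\|D^{-1/2}F\|$.
For $\eta>0$ the block form of $D$ gives
\begin{equation}\label{rho}
\rho(V)\le\gamma^{-1/2}\|F^I\|+C\eta^{-1/2}\|F^{II}\|.
\end{equation}
Since $(V^*A_1V)'+2V^*DV=2\re V^*F\le V^*DV+F^*D^{-1}F$, integration over
$\R^+$ yields the energy inequality
\begin{equation}\label{energy}
\gamma\|V\|^2-V(0)^*A_1V(0)\le\rho(V)^2.
\end{equation}

\begin{lemma}\label{approx}
There is a constant $C$, independent of $(\xi,\omega,\eta)$, such that
\[
|A_1V(0)|\le C_K|BV(0)|+C\rho(V),\qquad V\in\cH.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of
$A_1$ with positive eigenvalues. If $\Pi z=0$, then
$|A_1z|^2\le-|A_1|\,z^*A_1z$ and $z^*A_1z\le0$. By \eqref{energy}, a decaying
solution $U$ with $\Pi U(0)=0$ vanishes. As $\dim\cS=n_+$, it follows that
$\Pi$ maps $\cS$ onto the range of $\Pi$.

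Choose a decaying solution $U$ with $\Pi U(0)=\Pi V(0)$, and put $W=V-U$. Then
$\Pi W(0)=0$ and $\rho(W)=\rho(V)$, so \eqref{energy} gives
$|A_1W(0)|^2\le|A_1|\,\rho(V)^2$. By \eqref{GKC} and \eqref{factor},
\[
|A_1V(0)|\le C_K|BU(0)|+|A_1W(0)|\le C_K|BV(0)|+C|A_1W(0)|.\qedhere
\]
\end{proof}

\section{Reduced boundary conditions}\label{sec4}

\subsection{Boundary layers}

The layers of width $\epsilon$ are the elements of
\[
\cK=\{\Phi\in H^1(\R^+;\R^n):A_1\Phi'=Q\Phi\},
\]
and the layers of width $\sqrt\epsilon$ take values in $\ker A_{11}\times\{0\}$
(see Section \ref{sec5}). Together they contribute the boundary values
\[
Z=\{(p,0)+\Phi(0):\ p\in\ker A_{11},\ \Phi\in\cK\}\subset\R^n.
\]

\begin{lemma}\label{layers}
{\rm(i)} $(A_1z)^I=0$ for all $z\in Z$.

{\rm(ii)} Under \eqref{SK}, the map $(p,\Phi)\mapsto A_1[(p,0)+\Phi(0)]$ is
injective on $\ker A_{11}\times\cK$.

{\rm(iii)} With or without \eqref{SK}, $\dim A_1Z\ge n_+-n_{1+}$.
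\end{lemma}

\begin{proof}
(i) We have $A_{11}p=0$. The function $(A_1\Phi)^I$ is constant and square
integrable, hence zero.

(ii) Suppose $A_1[(p,0)+\Phi(0)]=0$. Multiplying by $\Phi(0)^T$ and using
$(A_1\Phi(0))^I=0$, we obtain
\[
0=\Phi(0)^TA_1\Phi(0)=-2\int_0^\infty\Phi^TQ\Phi\,dx.
\]
Thus $Q\Phi=0$. Then $A_1\Phi$ is constant, hence zero, and \eqref{SK} gives
$\Phi=0$. Finally $(p,0)\in\ker A_1\cap\ker Q$, so $p=0$.

(iii) After an orthogonal change of $u$, the space $\ker A_1\cap\ker Q$ is
spanned by coordinate vectors. The corresponding rows and columns of $A_1$ and
$Q$ vanish, and deleting them changes none of $n_+$, $n_{1+}$, $\dim A_1Z$. We
may therefore assume \eqref{SK}. By (ii), it remains to show that
$\dim\cK\ge n_+-m$, where $m=n_{1+}+n_{10}$.

Let $\sigma_1(\lambda)\ge\dots\ge\sigma_n(\lambda)$ be the eigenvalues of
$A_1+\lambda Q$. If $z=(u,v)$ and $u$ lies in the negative spectral subspace of
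$A_{11}$, then
\[
z^T(A_1+\lambda Q)z\le-c|u|^2+C|u||v|+(C-c\lambda)|v|^2,\qquad\lambda\ge0,
\]
with $c>0$. For large $\lambda$, the form is thus negative definite on a
subspace of codimension $m$, and so $\sigma_k(\lambda)<0$ for $k>m$. On the
other hand $\sigma_k(0)>0$ for $k\le n_+$. Each continuous function $\sigma_k$
with $m<k\le n_+$ therefore has a positive zero, whence
\[
\sum_{\lambda>0}\dim\ker(A_1+\lambda Q)\ge n_+-m.
\]
Every $z\in\ker(A_1+\lambda Q)$ gives an element $e^{-x/\lambda}z$ of $\cK$.
Since distinct exponentials are linearly independent, $\dim\cK\ge n_+-m$.
\end{proof}

\subsection{The reduced condition}

For the sum of $(\bar u,0)$ and the two layers to satisfy the boundary
condition in \eqref{system}, we need at each boundary point
\begin{equation}\label{matching}
B_u\bar u+B[(p,0)+\Phi(0)]=b,\qquad p\in\ker A_{11},\quad\Phi\in\cK.
\end{equation}
In other words, $b-B_u\bar u$ must lie in $BZ$. This leads to the main result.

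\begin{theorem}\label{main}
Under the assumptions of Section \ref{sec2}, let the rows of $B_o$ be an
orthonormal basis of $(BZ)^\perp\subset\R^{n_+}$. Then $B_o$ is a full-rank
$n_{1+}\times n_+$ matrix, $B_oB_uP_0=0$, and the reduced boundary condition
\begin{equation}\label{rBC}
B_oB_u\bar u(0,\hat x,t)=B_ob(\hat x,t)
\end{equation}
satisfies the UKC \eqref{UKC} for the equilibrium system, with
$\bar B=B_oB_u$.

Furthermore, \eqref{matching} has a solution $(p,\Phi)$ if and only if
\eqref{rBC} holds. Under \eqref{SK} this solution is unique.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $Z_\CC$ be the complexification of $Z$. We claim that, for
every $(\xi,\omega)$,
\begin{equation}\label{key}
\big|A_1[(u,0)+z]\big|\le C_K|B_uu+Bz|,
\qquad u\in\cS_1(\xi,\omega),\quad z\in Z_\CC.
\end{equation}
Fix $\xi,\omega,u$ and $z=(p,0)+\Phi(0)$, where $p$ and $\Phi$ may now be
complex. Let $\phi$ be the decaying solution of the transformed equilibrium
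system with $\phi(0)=u$. The function
\[
V_\eta(x)=(\phi(x),0)+e^{-\sqrt\eta\,x}(p,0)+\Phi(\eta x)
\]
has the boundary value $(u,0)+z$ for every $\eta>0$. Its residual is
\[
\underbrace{A_1(\phi',0)+H(\phi,0)}_{F_1}
+\underbrace{e^{-\sqrt\eta\,x}(H-\sqrt\eta A_1)(p,0)}_{F_2}
+\underbrace{H\Phi(\eta x)}_{F_3}.
\]
As $\eta\to\infty$, we have
\begin{itemize}
\item $F_1^I=0$ and $\|F_1^{II}\|=O(1)$, by the equation for $\phi$;
\item $\|F_2^I\|=O(\eta^{-1/4})$ and $\|F_2^{II}\|=O(\eta^{1/4})$, because
$A_{11}p=0$ and $\|e^{-\sqrt\eta\,x}\|=O(\eta^{-1/4})$;
\item $\|F_3\|=O(\eta^{-1/2})$.
\end{itemize}
By \eqref{rho}, $\rho(V_\eta)=O(\eta^{-1/4})$. Applying Lemma \ref{approx} and
letting $\eta\to\infty$ proves \eqref{key}. The $O$-constants depend on
$(\xi,\omega)$, but they disappear in the limit.

\smallskip
\textbf{Step 2.} By Lemma \ref{layers}(i), the first $n-r$ components of
$A_1[(u,0)+z]$ are $A_{11}u$. Also, $|B_oy|$ is the distance from
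$y\in\CC^{n_+}$ to $BZ_\CC$. Minimizing the right side of \eqref{key} over $z$
therefore gives
\begin{equation}\label{reducedestimate}
|A_{11}u|\le C_K|B_oB_uu|,\qquad u\in\cS_1(\xi,\omega).
\end{equation}
In particular $B_oB_u$ is injective on $\cS_1$, so $B_o$ has at least $n_{1+}$
rows. It has at most $n_{1+}$ rows, because \eqref{key} with $u=0$ and Lemma
\ref{layers}(iii) give
\[
\dim BZ\ge\dim A_1Z\ge n_+-n_{1+}.
\]
The inclusion $\ker A_{11}\times\{0\}\subset Z$ shows that $B_oB_uP_0=0$. By
Remark \ref{remUKC}, \eqref{reducedestimate} is now the UKC.

The solvability statement holds because $\ker B_o=BZ$. Uniqueness follows from
\eqref{key} with $u=0$ and Lemma \ref{layers}(ii).
\end{proof}

\begin{remark}
Under \eqref{SK}, condition \eqref{rBC} is the one obtained in \cite{ZY}. The
matrix used there has rank $n_{1+}$ and annihilates $B_uP_0$ and the vectors
$B\Phi(0)$, for all solutions of $A_1\Phi'=Q\Phi$ vanishing at infinity. Its
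kernel contains $BZ$, and equals $BZ$ by dimension. It thus differs from $B_o$
by an invertible left factor.
\end{remark}

\begin{remark}
Condition \eqref{SK} fails for simple models. One example is acoustics with a
relaxing bulk stress in two dimensions,
\[
\varrho_t+\operatorname{div}w=0,\qquad w_t+\nabla(\varrho+q)=0,\qquad
q_t+\operatorname{div}w=-q/\epsilon,
\]
where the tangential velocity spans $\ker A_1\cap\ker Q$. Theorem \ref{main}
covers such systems.
\end{remark}

\section{Validity}\label{sec5}

\subsection{Asymptotic solutions}

Put $\cT=\partial_t+\sum_{j\ge2}A_j\partial_{x_j}$, and let a prime denote the
derivative of a profile in its first argument. The expansion of \cite{ZY2,ZY}
is
\[
U_\epsilon=\bar U(x_1,\hat x,t)+\Phi\Big(\frac{x_1}{\epsilon},\hat x,t\Big)
+(U_1+\sqrt\epsilon\,U_2)\Big(\frac{x_1}{\sqrt\epsilon},\hat x,t\Big),
\]
where $\bar U=(\bar u,0)$, $U_1=(\mu_1,0)$, and
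\begin{equation}\label{profiles}
\begin{gathered}
(\cT\bar U+A_1\bar U')^I=0,\qquad A_1\Phi'=Q\Phi,\qquad A_1U_1'=QU_2,\\
(\cT U_1+A_1U_2')^I=0,\qquad B(\bar U+\Phi+U_1)(0,\hat x,t)=b(\hat x,t).
\end{gathered}
\end{equation}
As in \cite{ZY}, the regularity of the profiles is a hypothesis.

\begin{assumption}\label{regularity}
The profiles $\bar U,\Phi,U_1,U_2$ satisfy \eqref{profiles} and belong to
$H^1(\Omega\times(0,T))$.
\end{assumption}

Assumption 5.1 of \cite{ZY} does not mention the time derivatives of $\bar u$
and $\mu_1$, but \eqref{profiles} then puts them in $L^2$ as well. The third
equation in \eqref{profiles} gives $A_{11}\mu_1=0$. The last one is therefore
\eqref{matching}, and $\bar u$ solves \eqref{equilibrium} with the reduced
condition \eqref{rBC}. Following \cite{ZY}, we exclude initial layers: $U^\epsilon$
denotes the solution of \eqref{system} with the same initial value as
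$U_\epsilon$.

\subsection{Error estimate}

Solutions are taken in $C([0,T];L^2(\Omega))$. When $W$ and $\cL W$ are square
integrable, $A_1W_{x_1}$ is square integrable in $x_1$ with values in $H^{-1}$.
Thus $A_1W$, and with it $BW$, has a trace on $x_1=0$.

\begin{lemma}\label{stability}
For square integrable $E$ and $g$, the problem
\[
\cL W=E,\qquad BW|_{x_1=0}=g,\qquad W|_{t=0}=0
\]
has a unique solution on $[0,T]$. With $C$ independent of $\epsilon$, it
satisfies
\[
\max_{0\le t\le T}\|W(t)\|\le Ce^T\delta,\qquad
\delta:=\|g\|+\|E^I\|+\sqrt\epsilon\,\|E^{II}\|.
\]
\end{lemma}

\begin{theorem}
Under the assumptions of Section \ref{sec2} and Assumption \ref{regularity},
the solution $U^\epsilon$ exists and is unique, and
\[
\max_{0\le t\le T}\|(U^\epsilon-U_\epsilon)(t)\|_{L^2(\Omega)}
\le C(T)\,\epsilon^{1/2},\qquad0<\epsilon\le1.
\]
\end{theorem}

\begin{proof}
By \eqref{profiles}, the negative powers of $\epsilon$ cancel in
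$\cL U_\epsilon$, which leaves
\[
\cL U_\epsilon=(\cT\bar U+A_1\bar U')+(\cT U_1+A_1U_2')
+\cT\Phi+\sqrt\epsilon\,\cT U_2.
\]
The two brackets are bounded in $L^2$, and their first $n-r$ components vanish.
The last two terms are $O(\sqrt\epsilon)$ in $L^2$, since $\cT\Phi$ is evaluated
at $x_1/\epsilon$. On the boundary, $BU_\epsilon-b=\sqrt\epsilon\,BU_2$. Apply
Lemma \ref{stability} with $E=-\cL U_\epsilon$ and
$g=-\sqrt\epsilon\,BU_2|_{x_1=0}$, and put $U^\epsilon=U_\epsilon+W$.
\end{proof}

The layers are $O(\epsilon^{1/4})$ in $L^2(\Omega)$, so $U^\epsilon$ converges to
$(\bar u,0)$. The constant hyperbolicity assumed in \cite[Theorem 5.3]{ZY} is
not needed. We finish with the proof of the lemma.

\begin{proof}[Proof of Lemma \ref{stability}]
Take $\eta=1/\epsilon$. Since $|z^*A_1z|\le C|A_1z|^2$, Lemma \ref{approx} and
\eqref{energy} give
\begin{equation}\label{resolvent}
\gamma\|V\|^2+|A_1V(0)|^2\le C\big(|BV(0)|^2+\rho(V)^2\big),\qquad V\in\cH.
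\end{equation}
Hence the map $V\mapsto(A_1V'-GV,BV(0))$ from $\cH$ to $L^2\times\CC^{n_+}$ is
injective. It is also onto. Indeed, $|(i\kappa A_1-G)^{-1}|\le1/\gamma$ for real
$\kappa$, so $A_1V'-GV=F$ can be solved on the whole line by Fourier transform.
Adding a decaying solution then corrects the boundary value, because
$B\cS=\CC^{n_+}$ by the GKC. The map is bounded for the graph norm of $\cH$ and
affine in $(\xi,\omega)$. Its inverse is thus continuous in $(\xi,\omega)$ and
holomorphic in $\xi$.

Extend $E$ and $g$ by zero to all $t\in\R$, and apply this inverse to their
Fourier--Laplace transforms. By \eqref{resolvent}, \eqref{rho} and the theorems
of Plancherel and Paley--Wiener, the result is the transform of a solution $W$
which vanishes for $t<0$ and satisfies
\[
\|e^{-t}W\|+\|e^{-t}A_1W|_{x_1=0}\|\le C\delta.
\]
After mollification in $(\hat x,t)$, with a kernel supported in $t>0$, we may
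multiply the equation by $W^*$ and integrate. Since $S<0$, this gives
\[
\max_{0\le t\le T}\|W(t)\|^2\le C\int_0^T\Big(\|A_1W|_{x_1=0}\|^2+\|W\|^2
+\|E^I\|^2+\epsilon\|E^{II}\|^2\Big)dt.
\]
Applied to differences, the same inequality shows that the mollified solutions
converge in $C([0,T];L^2)$. So $W$ lies in this space, $W(0)=0$, and the
inequality holds for $W$ itself. Its right side is at most $Ce^{2T}\delta^2$.

For uniqueness, let $W$ be a solution with $E=0$ and $g=0$. Given $T'<T$, choose
a smooth $\chi(t)$ equal to $1$ on $[0,T']$ and to $0$ near $T$. Then
$\cL(\chi W)=\chi_tW$. Apply \eqref{resolvent} to the transform of $\chi W$,
using $D\ge\gamma I$, to get
\[
\gamma\|e^{-\gamma t}\chi W\|\le C\|e^{-\gamma t}\chi_tW\|.
\]
It follows that $\gamma\|W\|_{L^2(\Omega\times(0,T'))}\le C\|\chi_tW\|$ for every
$\gamma>0$. Hence $W=0$ on $[0,T']$.
\end{proof}

\end{document}
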